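\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hi}{\hat{\imath}}

\title{Yang-Baxter deformations of racks,\\ one tensor factor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a rack whose inner automorphism group has invertible order in a
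complete ring. M.\,Eisermann proved that every Yang-Baxter deformation of
$c_Q\colon x\otimes y\mapsto y\otimes x^y$ is equivalent to an entropic one.
We give a short proof. Twisting the Yang-Baxter coboundary by an inner
automorphism makes it satisfy a one-line recursion in the number of tensor
factors. An induction on this number, carried out modulo entropic maps, then
settles the infinitesimal problem and all higher orders together.
\end{abstract}

\section*{Introduction}

The problem of deforming the Yang-Baxter operator $c_Q$ of a rack $Q$ goes back
to P.J.\,Freyd and D.N.\,Yetter \cite{FY}. When $|\Inn(Q)|$ is invertible in the
ground ring, M.\,Eisermann \cite{E05} showed that
\begin{itemize}
\item infinitesimal deformations are classified by the so-called entropic maps,
\item over a complete ring every deformation is equivalent to an entropic one,
\item an entropic deformation solves the Yang-Baxter equation exactly when its
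deformation term is an r-matrix.
\end{itemize}
The second statement is the main theorem. We reprove all three from the
definitions.

\subsection*{Outline of the argument}

The original proof determines the second Yang-Baxter cohomology group through
four lemmas, the last of which is a matrix calculation particular to degree
two. At each higher order it then needs a further construction, by
symmetrization and truncation, of an entropic solution to start from. Two
changes remove most of this work.

First, we twist the coboundary operator by an element $t\in\Inn(Q)$. Fixing the
two matrix indices of the last tensor factor turns a twisted coboundary into
another twisted coboundary, one degree lower. This is formula \eqref{eq:rec}.
It allows an induction on the degree that starts with scalars, so no cocycle
equation in degree two is ever solved by hand.

Second, we ask only that the coboundary of a cochain be \emph{entropic}, instead
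of zero. The induction is no harder under this weaker hypothesis, and it is
exactly what the Yang-Baxter equation supplies at every order. There is
consequently no obstruction to examine.

\subsection*{Plan of the paper}

Section \ref{sec:basics} fixes notation, states the theorems and discusses
earlier work. The proof consists of Section \ref{sec:twisted}, which contains
the recursion and the induction, and Section \ref{sec:deform}, which applies
them to deformations. Section \ref{sec:infinite} deals with infinite racks.
Section \ref{sec:closing} notes that the same induction gives the Yang-Baxter
cohomology of a finite rack in all degrees.

\section{Basic notions and statement of results}\label{sec:basics}

\subsection{Racks and their Yang-Baxter operators}

Let $\A$ be a commutative ring with unit. A \emph{rack} is a set $Q$ with an
operation $(x,z)\mapsto x^z$ for which each map $\rho_z\colon x\mapsto x^z$ is
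an automorphism. These maps generate the group $G=\Inn(Q)$. We let it act on
the left, so that
\begin{equation}\label{eq:rack}
\rho_{gz}=g\rho_z g^{-1}\qquad(g\in G,\ z\in Q).
\end{equation}
Let $V=\A Q$ be the free module on $Q$. We regard each $g\in G$ as a linear map
of $V$, and write $p_g$ for the coordinate projection onto the span of
$\{z\in Q\mid\rho_z=g\}$.

Tensor factors are numbered from $0$, and numerical subscripts indicate the
factors on which a map acts. We write $X^S=S^{-1}XS$. For an endomorphism $f$
of $V^{\otimes n}$ and $g\in G$, we abbreviate $f^{g\otimes\dots\otimes g}$ to
$f^g$, and call $f$ \emph{invariant} if $f^g=f$ for all $g$.

Let $\tau$ be the transposition of $V\otimes V$. An automorphism $c=\tau r$ of
$V\otimes V$ is a \emph{Yang-Baxter operator} if
$c_{01}c_{12}c_{01}=c_{12}c_{01}c_{12}$. Equivalently, $r$ is an
\emph{r-matrix}:
\[
r_{01}r_{02}r_{12}=r_{12}r_{02}r_{01}.
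\]
The operator of the rack is $c_Q=\tau R$, where
\[
R=\sum_{g\in G}g\otimes p_g\colon\quad x\otimes z\mapsto\rho_z(x)\otimes z .
\]
By \eqref{eq:rack}, $R$ is an invariant r-matrix.

\subsection{Entropic maps}

\begin{definition}\label{def:entropic}
An endomorphism of $V^{\otimes n}$ is \emph{entropic} if it commutes with every
$g$ and every $p_g$ acting on any one tensor factor. For $n=0$, all scalars are
entropic.
\end{definition}

In matrix terms, the entry in position $(y_0,\dots,y_{n-1};x_0,\dots,x_{n-1})$
vanishes unless $\rho_{y_i}=\rho_{x_i}$ for all $i$, and the entries are
constant on the orbits of $G^n$. These are the conditions ``quasi-diagonal''
and ``fully equivariant'' of \cite{E05}. For completeness, Remark
\ref{rem:graphical} checks that they agree with the graphical definition given
there.

Entropic maps form an algebra. An entropic map placed on some of the factors of
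a larger tensor power is still entropic, and so it \emph{commutes with every}
$R_{ij}$.

\subsection{Deformations}

Fix an ideal $\m\subset\A$. A \emph{deformation} of $c_Q$ is a map $c=c_Qf$
with $f\equiv1$ modulo $\m$. It is \emph{entropic} if $f$ is, and it is a
\emph{Yang-Baxter deformation} if $c$ is a Yang-Baxter operator. Two
deformations are \emph{equivalent} if they are conjugate by
$\alpha\otimes\alpha$ for some automorphism $\alpha\equiv1$ modulo $\m$ of $V$.
The following three theorems are due to Eisermann \cite[\S1.4]{E05}.

\begin{theorem}[proved in \S\ref{sub:remaining}]\label{thm:inf}
Suppose that $\m^2=0$. All entropic deformations of $c_Q$ are Yang-Baxter
operators. If $|G|$ is finite and invertible in $\A$, each equivalence class of
Yang-Baxter deformations contains exactly one of them.
\end{theorem}

\begin{theorem}[proved in \S\ref{sub:complete}]\label{thm:main}
Suppose that $\A=\varprojlim\A/\m^k$, and that $|G|$ is finite and invertible
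in $\A$. Then each Yang-Baxter deformation of $c_Q$ is equivalent to an
entropic deformation.
\end{theorem}

\begin{theorem}[proved in \S\ref{sub:remaining}]\label{thm:rmatrix}
For any rack and any ring, an entropic deformation $c_Qf$ satisfies the
Yang-Baxter equation if and only if $\tau f$ does.
\end{theorem}

We take $Q$ finite in Sections \ref{sec:twisted} and \ref{sec:deform}, and show
in Section \ref{sec:infinite} that the same proofs apply to infinite racks. If
$Q$ is infinite and $\m$ is not nilpotent, the equivalence in Theorem
\ref{thm:main} must be allowed to act on the $\m$-adic completion of $V$.
Example \ref{exm:infinite} shows that the statement is false otherwise.

\subsection{Earlier work}

No result of the following papers is used in the proofs of Theorems
\ref{thm:inf}--\ref{thm:rmatrix}, but several of their ideas are.

\begin{itemize}
\item From \cite{E05} we take the untwisted coboundary, averaging over $G$, and
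the usual successive approximation over a complete ring. Our choice of a point
moved by $t$ corresponds to Eisermann's choice of two distinct elements that
have the same image under two different translations.

\item For ordinary rack cohomology, that is, for diagonal matrices, P.\,Etingof
and M.\,Gra\~na \cite{EG} fix one argument of a cochain, average, and induct on
the degree. Their basic identity, which they trace to R.A.\,Litherland and
S.\,Nelson \cite{LN}, is the untwisted diagonal case of \eqref{eq:rec}.
Proposition \ref{prop:key}(b) follows the pattern of their argument. The twist
is what carries it over to arbitrary matrices.

\item Eisermann's sequel \cite{E14} drops the hypothesis on $|G|$ and obtains
the weaker normal form of a quasi-diagonal deformation, by a homotopy
retraction of the Yang-Baxter complex. We do not need this retraction.

\item Reading an r-matrix as a matrix of operators, indexed by one tensor
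factor, is standard in the theory of quantum groups \cite{FRT}.
\end{itemize}

\section{Twisted coboundaries}\label{sec:twisted}

Fix an ideal $I\subset\A$. Let $C^n$ be the module of endomorphisms of
$V^{\otimes n}$ with matrix entries in $I$, and let $E^n\subset C^n$ consist of
the entropic ones. Thus $C^0=E^0=I$. We put $C^{-1}=0$.

\subsection{Slices}

For $n\ge1$, the \emph{slices} of an endomorphism $f$ of $V^{\otimes n}$ are
the endomorphisms $f[w,z]$ of $V^{\otimes(n-1)}$ given by
\[
f(\xi\otimes z)=\sum_{w\in Q}f[w,z](\xi)\otimes w .
\]
For $n=1$ they are the matrix entries. The slices of a scalar are zero by
convention. Observe that, for $n\geq1$,
\begin{equation}\label{eq:criterion}
f\text{ is entropic}\iff
\begin{cases}
f\text{ is invariant, its slices are entropic,}\\
\text{and }f[w,z]=0\text{ whenever }\rho_w\ne\rho_z.
\end{cases}
\end{equation}
Indeed, entropic slices express commutation with all $g$ and $p_g$ on every
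factor but the last. The vanishing condition expresses commutation with the
$p_g$ on the last factor. Given these, commuting with $g$ on the last factor is
the same as commuting with $g^{\otimes n}$.

\subsection{The recursion}

For $f\in C^n$ and $0\le i\le n$, let $f_{\hi}$ denote $f$ acting on the
factors of $V^{\otimes(n+1)}$ other than the $i$th, in their natural order.

\begin{definition}
For $t\in G$, the \emph{twisted coboundary} $\partial_t\colon C^n\to C^{n+1}$
is
\[
\partial_t=\sum_{i=0}^n(-1)^{n-i}d_i^t,\qquad
d_i^tf=(t_i\,f_{\hi})^{R_{in}\cdots R_{i,i+1}}
      -(f_{\hi})^{R_{0i}\cdots R_{i-1,i}} .
\]
When $t=1$ we write simply $\partial$ and $d_i$.
\end{definition}

The $d_i$ are the partial coboundaries of \cite[\S2.1]{E05}, written with $R$
in place of $c_Q$. They vanish on entropic maps, and they commute with the
action of $G$ because $R$ is invariant.

\begin{lemma}\label{lem:rec}
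For $f\in C^n$, $t\in G$ and $w,z\in Q$ we have
\begin{equation}\label{eq:rec}
(\partial_tf)[w,z]=t[w,z]\,f-\delta_{wz}\,f^{\rho_z}-\partial_s\bigl(f[w,z]\bigr),
\qquad s=\rho_w^{-1}t\rho_z .
\end{equation}
\end{lemma}

\begin{proof}
The definition of $R$ gives
$X^{R_{in}}[w,z]=(\rho_w^{-1})_i\,X[w,z]\,(\rho_z)_i$ for $i<n$. Conjugation by
$R_{ij}$ with $i,j<n$ commutes with slicing. Hence
\begin{equation}\label{eq:faces}
(d_n^tf)[w,z]=t[w,z]\,f-\delta_{wz}\,f^{\rho_z},\qquad
(d_i^tf)[w,z]=d_i^s\bigl(f[w,z]\bigr)\quad(i<n).
\end{equation}
Take the alternating sum.
\end{proof}

\subsection{Cocycles modulo entropic maps}

\begin{proposition}\label{prop:key}
Let $f\in C^n$ with $n\ge0$.
\begin{enumerate}
\item[\textup{(a)}] If $t\ne1$ and $\partial_tf=0$, then
$f\in\partial_tC^{n-1}$.
\item[\textup{(b)}] If $|G|$ is invertible in $\A$ and $\partial f$ is
entropic, then $f\in E^n+\partial C^{n-1}$.
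\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $z$ with $tz\ne z$ and put $w=tz$. Then $t[w,z]=1$ and
$\delta_{wz}=0$, while $s=t$ by \eqref{eq:rack}. So \eqref{eq:rec} reads
$f=\partial_t(f[w,z])$.

(b) We use induction on $n$, the case $n=0$ being trivial. A bar will denote
the average over $G$, as in $\bar f=|G|^{-1}\sum_g f^g$.

The submodule $N=E^n+\partial C^{n-1}$ is stable under $G$. Taking $t=1$ and
$w=z$ in \eqref{eq:rec}, we find
\[
f-f^{\rho_z}=(\partial f)[z,z]+\partial\bigl(f[z,z]\bigr)\in N .
\]
The $\rho_z$ generate $G$, so $G$ fixes the class of $f$ in $C^n/N$, and
$f-\bar f\in N$. Moreover $\partial\bar f=\overline{\partial f}=\partial f$. We
may therefore assume that $f$ is invariant.

Now \eqref{eq:rec} becomes
\[
\partial_s\bigl(f[w,z]\bigr)=-(\partial f)[w,z],\qquad s=\rho_w^{-1}\rho_z .
\]
By \eqref{eq:criterion} the right-hand side is entropic, and it is zero if
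$s\ne1$. Apply the induction hypothesis if $s=1$, and part (a) if $s\ne1$. In
both cases we obtain
\[
f[w,z]=e[w,z]-\partial_s\bigl(\lambda[w,z]\bigr)
\]
with $\lambda[w,z]\in C^{n-2}$ and $e[w,z]\in E^{n-1}$, where $e[w,z]=0$ if
$s\ne1$. Let $e\in C^n$ and $\lambda\in C^{n-1}$ have these slices, with
$\lambda=0$ if $n=1$. By \eqref{eq:faces} applied to $\lambda$, the last
display says that
\[
f=e+\partial\lambda-d_{n-1}\lambda .
\]
Average this equation over $G$. The slices of $d_{n-1}\bar\lambda$ are
$\delta_{wz}(\bar\lambda-\bar\lambda^{\rho_z})=0$, so
$f=\bar e+\partial\bar\lambda$. Finally $e^g[w,z]=e[gw,gz]^g$, so $\bar e$
inherits both slice conditions of \eqref{eq:criterion} from $e$. Being
invariant, it is entropic.
\end{proof}

\section{From coboundaries to deformations}\label{sec:deform}

\subsection{The equation for the deformation term}

Substitute $r=Rf$ into $r_{01}r_{02}r_{12}=r_{12}r_{02}r_{01}$, move the
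factors $R_{ij}$ to the left, and cancel
$R_{01}R_{02}R_{12}=R_{12}R_{02}R_{01}$. We see that $c_Qf$ satisfies the
Yang-Baxter equation if and only if
\begin{equation}\label{eq:YB}
f_{01}^{R_{02}R_{12}}\,f_{02}^{R_{12}}\,f_{12}
=f_{12}^{R_{02}R_{01}}\,f_{02}^{R_{01}}\,f_{01}.
\end{equation}
For $\lambda\in C^1$ and $\varphi\in C^2$, the definition of $\partial$ reads
\begin{align}
\partial\lambda&=(\lambda_0+\lambda_1)-(\lambda_0+\lambda_1)^R,\notag\\
\partial\varphi&=\bigl(\varphi_{12}^{R_{02}R_{01}}+\varphi_{02}^{R_{01}}+\varphi_{01}\bigr)
-\bigl(\varphi_{01}^{R_{02}R_{12}}+\varphi_{02}^{R_{12}}+\varphi_{12}\bigr).\label{eq:d2}
\end{align}
If $I\subset\m$ and $\m I=0$, the first formula shows that, for $f\equiv1$
modulo $\m$,
\begin{equation}\label{eq:gauge}
(\alpha\otimes\alpha)^{-1}\,c_Qf\,(\alpha\otimes\alpha)=c_Q(f-\partial\lambda),
\qquad\alpha=1-\lambda .
\end{equation}

\subsection{Complete deformations}\label{sub:complete}

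\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c_Qf$ be a Yang-Baxter deformation, and suppose that $f$ is entropic
modulo $\m^k$. This is true for $k=1$. Being entropic means that certain
entries vanish and certain entries coincide. Lifting equal residues to equal
elements, and zero to zero, we can thus write $f=e+\varphi$ with $e$ entropic
and $\varphi\equiv0$ modulo $\m^k$.

We compute over $\A/\m^{k+1}$, with $I=\m^k/\m^{k+1}$. Each $e_{ij}$ commutes
with all the maps $R_{i'j'}$, and is congruent to $1$ modulo $\m$. Since
$\m I=0$, equations \eqref{eq:YB} and \eqref{eq:d2} give
\[
\partial\varphi=e_{01}e_{02}e_{12}-e_{12}e_{02}e_{01}.
\]
The right-hand side is entropic. Proposition \ref{prop:key}(b) therefore yields
$\varphi=e'+\partial\lambda$ with $e'\in E^2$ and $\lambda\in C^1$.

Lift $\lambda$ to $\A$ and put $\alpha_k=1-\lambda$. This map is congruent to
$1$ modulo $\m^k$, hence invertible by completeness. By \eqref{eq:gauge},
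conjugation by $\alpha_k\otimes\alpha_k$ replaces $f$ with a term congruent to
$e+e'$, which is entropic, modulo $\m^{k+1}$.

Repeat this for $k=1,2,\dots$. The product $\alpha=\alpha_1\alpha_2\cdots$
converges to an automorphism congruent to $1$ modulo $\m$. Conjugation by
$\alpha\otimes\alpha$ makes the original deformation entropic modulo every
$\m^k$, and so entropic.
\end{proof}

\subsection{Infinitesimal deformations and r-matrices}\label{sub:remaining}

\begin{proof}[Proof of Theorem \ref{thm:rmatrix}]
If $f$ is entropic, the exponents in \eqref{eq:YB} have no effect. What remains
is $f_{01}f_{02}f_{12}=f_{12}f_{02}f_{01}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Take $I=\m$. If $f=1+e$ with $e\in E^2$, then $f$ is invertible and both sides
of \eqref{eq:YB} equal $1+e_{01}+e_{02}+e_{12}$. This proves the first claim.

Now let $|G|$ be invertible. Since $\m^2=0$, the ring is complete, and Theorem
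\ref{thm:main} provides an entropic deformation in each class. If two entropic
deformations are equivalent, then by \eqref{eq:gauge} their deformation terms
differ by some entropic $\partial\lambda$. Proposition \ref{prop:key}(b) gives
$\lambda\in E^1+\partial C^0=E^1$, and hence $\partial\lambda=0$.
\end{proof}

\section{Infinite racks}\label{sec:infinite}

The proofs of Theorem \ref{thm:rmatrix} and of the first claim of Theorem
\ref{thm:inf} use no finiteness at all. For the other statements, let $Q$ be
infinite, $G$ finite and $\A$ complete. We use matrices in which every column
has, for each $k$, only finitely many entries outside $\m^k$. These are the
endomorphisms of the $\m$-adic completion of $V^{\otimes n}$. They include all
endomorphisms of $V^{\otimes n}$, and there are no others if $\m$ is nilpotent.
They form a complete ring, so the inverses and the limit in
\S\ref{sub:complete} exist. The lifts made there preserve the condition on
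columns, provided that zero is lifted to zero.

Proposition \ref{prop:key} was applied only for $n\le2$ and over the rings
$\A/\m^{k+1}$, where our matrices have finite columns. Slices, coboundaries and
averages retain this property. It remains to check it for the matrices $e$ and
$\lambda$ that were assembled from slices. For $n=1$ we have $e=f$ and
$\lambda=0$. For $n=2$, choose once and for all a point $v_s$ moved by each
$s\ne1$. Since $\partial C^0=0$, we can take
\[
\bigl(e[w,z],\lambda[w,z]\bigr)=
\begin{cases}
\bigl(f[w,z],\,0\bigr)&\text{if }s=\rho_w^{-1}\rho_z=1,\\
\bigl(0,\,-f[w,z][sv_s,v_s]\bigr)&\text{otherwise.}
\end{cases}
\]
There are finitely many $v_s$, so each column of $e$ or $\lambda$ is read off
from finitely many columns of $f$, and is finite. Theorems \ref{thm:inf} and
\ref{thm:main} thus hold for infinite racks as well.

The completion cannot be omitted from Theorem \ref{thm:main}:

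\begin{example}\label{exm:infinite}
Let $\A=\mathbb{Q}[\![h]\!]$ and $\m=(h)$. Let $Q=\mathbb{N}\times\{0,1\}$,
with every $\rho_z$ equal to the involution $\sigma$ that changes the second
coordinate. Then $|G|=2$ and $R=\sigma\otimes1$. Identify $V$ with $\A[u]^2$,
the first coordinate being the exponent of $u$, and put
\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
T=\begin{pmatrix}hu&1\\1&0\end{pmatrix}.
\]
Then $\tau(T\otimes1)$ is a Yang-Baxter deformation of $c_Q$.

Suppose that some $\alpha\in\Aut_\A(V)$ makes it entropic. Then
$\alpha^{-1}T\alpha$ commutes with $\sigma$, so $T$ commutes with the
involution $\sigma'=\alpha\sigma\alpha^{-1}\ne\pm1$. As $T-T^{-1}=hu$, the map
$\sigma'$ is $\A[u]$-linear. Let $\K$ be the fraction field of $\A$. Over
$\K(u)$ the two eigenlines of $\sigma'$ are preserved by $T$, so the
discriminant $h^2u^2+4$ of $T$ is a square in $\K(u)$. This is impossible,
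because its roots are simple.
\end{example}

\section{Closing remarks and an open question}\label{sec:closing}

\begin{remark}\label{rem:graphical}
The graphical definition of \cite{E05} calls $f$ entropic if
$d_0f=\dots=d_nf=0$. We have seen that Definition \ref{def:entropic} implies
this. Conversely, assume these equations and use \eqref{eq:faces} with
$I=\A$. The last equation says that $f$ is invariant. The others say that
$d_i^s(f[w,z])=0$ for $i<n$, where $s=\rho_w^{-1}\rho_z$. If $s=1$, then
$f[w,z]$ is entropic by induction on $n$. If $sv\ne v$ for some $v$, the slice
$[sv,v]$ of $d_{n-1}^s(f[w,z])$ is $f[w,z]$ itself, which therefore vanishes.
Now apply \eqref{eq:criterion}.
\end{remark}

Up to sign, $\partial$ is the differential of the Yang-Baxter cochain complex
of \cite[\S2.1]{E05}; in particular $\partial\partial=0$. Write $Z^n$ and $B^n$
for its cocycles and coboundaries. The following statement is proved for $n=2$
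in \cite[\S3]{E05}, and is posed there as a question for $n>2$.

\begin{corollary}
If $Q$ is finite and $|G|$ is invertible in $\A$, then $Z^n=E^n\oplus B^n$ for
all $n\ge1$.
\end{corollary}

\begin{proof}
We know that $E^n\subset Z^n$, so Proposition \ref{prop:key}(b) gives
$Z^n=E^n+B^n$. If $\partial\lambda\in E^n$, the same proposition gives
$\lambda\in E^{n-1}+\partial C^{n-2}$, whence $\partial\lambda=0$.
\end{proof}

\begin{question}
The recursion \eqref{eq:rec} depends on the fact that $R$ does not change the
second tensor factor. Is there a substitute for set-theoretic solutions of the
Yang-Baxter equation that move both factors? It could give access to their
deformations, about which Eisermann asks at the end of \cite{E05}.
\end{question}

\end{document}
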